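\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\tP{\widetilde P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Hardy spaces associated with local analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $e^{-tL}$ be a bounded analytic semigroup on $L^2$ of a doubling metric measure space,
with off-diagonal decay $(t/\dist^m)^\kappa$ for some $\kappa>1$.
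We prove that its maximal and atomic Hardy spaces coincide for $0<p\le1$.
Self-adjointness, functional calculus, finite speed of propagation and kernel bounds are not assumed.
The result is false for $\kappa=1$, and it is false without analyticity.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the maximal Hardy space of a semigroup with the space generated by atoms
of bounded support, under hypotheses that are shown by examples to be sharp.
The setting is the following.

\smallskip

I. $(M,\rho)$ is a metric space and $\mu$ is a Borel measure on it. The volumes
$V(x,r):=\mu(B(x,r))$ of open balls are positive and finite, and for some $c_0,d>0$
\begin{equation}\label{doubling}
V(x,\lambda r)\le c_0\lambda^dV(x,r),\quad x\in M,\ r>0,\ \lambda\ge1.
\end{equation}

II. $P_t=e^{-tL}$ is a strongly continuous semigroup on $L^2(M,\mu)$ with two properties.

\smallskip\noindent
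(a) Bounded analyticity: $\|P_t\|+\|tLP_t\|\le C$ for $t>0$.

\smallskip\noindent
(b) Locality: There are $m>0$ and $\kappa>1$ such that for all Borel sets $E,F$ at positive distance
\begin{equation}\label{local}
\|\one_EP_t\one_F\|\le C\Big(\frac{t}{\dist(E,F)^m}\Big)^{\kappa},\quad t>0.
\end{equation}

The next condition is optional, and is in force only where we say so.

\smallskip\noindent
(c) On-diagonal bound: For $g\in L^2$, $t>0$ and almost all $x$,
$$
|P_tg(x)|+|P_t^*g(x)|\le CV(x,t^{1/m})^{-1/2}\|g\|_2 .
$$

Conditions (a), (b) hold with $m=2$ for every non-negative self-adjoint operator with the
Davies--Gaffney estimate, for instance for the Laplacian of any complete doubling manifold.
They hold for divergence form elliptic operators on $\R^d$ with bounded complex coefficients.
Gaussian bounds, and the sub-Gaussian bounds of diffusions on fractals, imply (b) and (c),
with $m$ the walk dimension.

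For $0<p\le1$, the maximal space $H^p$ consists of the distributions $f$ with
$$
\|f\|_{H^p}:=\Big\|\sup_{t>0}\Big(\frac1{V(\cdot,t)}\int_{B(\cdot,t)}|e^{-t^mL}f|^2d\mu\Big)^{1/2}\Big\|_{L^p}<\infty .
$$
The atomic space $H^p_A(q,n)$ is generated by the functions $a=L^nb$, where $b,Lb,\dots,L^nb$
live on a ball and are suitably normalized in $L^q$ (Definition~\ref{def:atom}).
Our main result, Theorem~\ref{thm:main}, states that (a) and (b) imply
$$
H^p=H^p_A(2,n)\quad\hbox{for all}\quad n>\frac dm\Big(\frac1p-\frac12\Big).
$$
If (c) holds as well, then $\|f\|_{H^p}\sim\|\sup_{t>0}|e^{-tL}f|\|_{L^p}$, and
$H^p=H^p_A(\infty,n)$ for all $n>\frac dm(\frac1p-1)$.
Neither range of $n$ can be enlarged, analyticity cannot be omitted,
and $\kappa>1$ cannot be relaxed to $\kappa=1$.

Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP} proved $H^p=H^p_A$ for non-negative
self-adjoint operators with a Gaussian, H\"older continuous and Markovian heat kernel, on reverse
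doubling, non-collapsing spaces. Song and Yan \cite{SY1,SY2} reduced the hypotheses to doubling,
self-adjointness and the Gaussian upper bound, for non-atomic infinite measures.
Bui, Duong and Ly \cite{BDL} treated finite measures.
These are the strongest earlier forms of the theorem known to us.
They all rest on the spectral theorem and on the finite speed of propagation of $\cos(t\sqrt L)$,
and they correspond to the self-adjoint case $m=2$ of Theorem~\ref{thm:main}(ii).

Less was available outside that case. For self-adjoint Davies--Gaffney operators, atoms were
obtained from the square function \cite{HLMMY,DL}. For non-self-adjoint operators or $m\ne2$,
the theory has used molecules in place of atoms \cite{HM,DL,KU,Chen}.
Maximal characterizations were proved for elliptic operators by PDE methods \cite{HM,CMY}, and for $p=1$
on $\R^d$ under a bounded $H^\infty$-calculus and Gaussian bounds for the kernel and its gradient
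\cite{DLSY}. Auscher and Egert \cite{AE} remark that no maximal characterization is known to them
in their abstract framework. For semigroups with (a), (b) and quadratic estimates,
Theorem~\ref{thm:square} shows that the maximal function and the square function have equivalent
$L^p$ quasi-norms.

The main new tool is a substitute for the wave equation. We show that $P_t$ is approximated, to
infinite order, by operators of finite propagation that are smoothing on both sides. These
operators need not commute with $L$. The idea of alternating cut-offs with ever shorter runs of
the heat flow comes from the construction of bump functions on fractals by Rogers, Strichartz and
Teplyaev \cite{RST}. With this tool we can adapt the telescoping argument of Calder\'on \cite{Cal}
and \cite{DKKP}, using the conical regions of \cite{SY2}.

The approximating operators are constructed in \S\ref{sec:back}.
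Maximal and atomic spaces are the subject of \S\ref{sec:max} and \S\ref{sec:atom}.
The main theorem and its sharpness are proved in \S\ref{sec:main}, and square functions are
treated in \S\ref{sec:square}. Some routine proofs are deferred to \S\ref{sec:app}.

\smallskip\noindent
{\bf Notation.} We write $|E|:=\mu(E)$, $\lambda B(x,r):=B(x,\lambda r)$, and
$[g]_{q,B}:=|B|^{-1/q}\|\one_Bg\|_q$ for $0<q\le\infty$.
The operator norm on $L^2$ is $\|\cdot\|$. The letters $\alpha,\beta$ denote non-negative integers.
A point $x_0\in M$ is fixed. Constants $c$ may depend on the data in I, II and on the exponents
involved.

\section{Background and localization of the semigroup}\label{sec:back}

\subsection{Geometry of the space}

We use the following standard consequences of \eqref{doubling}.
The space $M$ is separable, it is bounded if and only if $|M|<\infty$, and
$V(x,r)\le c(1+\rho(x,y)/r)^dV(y,r)$.
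A ball of radius $\lambda r$, $\lambda\ge1$, contains at most $c\lambda^d$ points of an
$r$-separated set. Covering a Borel set $E$ by balls centered on a maximal $r$-separated subset of $E$,
we see that
\begin{equation}\label{cover}
\|\one_Eg\|_q\le c\,\big|\{\dist(\cdot,E)<r\}\big|^{1/q}\sup_{y\in E}\,[g]_{q,B(y,r)} .
\end{equation}
The operator $\cM_sg(x):=\sup_{B\ni x}[g]_{s,B}$ is bounded on $L^p$ for $p>s$ and is of weak type
$(s,s)$. Hence Kolmogorov's inequality holds:
\begin{equation}\label{kolm}
\int_E(\cM_sg)^pd\mu\le c|E|^{1-p/s}\|g\|_s^p,\quad p<s\le\infty.
\end{equation}

\subsection{Approximation by operators of finite propagation}

Conditions (a)--(c) pass to $L^*$. By (a), $t\mapsto(tL)^\alpha P_t$ is bounded and norm
continuous on $(0,\infty)$. The powers of $L$ are closed and $(L^\alpha)^*=L^{*\alpha}$.
For a bounded operator $T$, to say that $L^\alpha TL^\beta$ is bounded means that $T$ maps $L^2$
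into $D(L^\alpha)$ and that $L^\alpha TL^\beta$ extends from $D(L^\beta)$ to a bounded operator.
The extension has the same name, and its adjoint is $L^{*\beta}(L^\alpha T)^*$.

Condition (b) improves itself. For diffusions, effects of this kind are usually derived from the strong
Markov property, see \cite{Barlow}. We use only the semigroup law.

\begin{lemma}\label{lem:improve}
Estimate \eqref{local} holds for every $\kappa>0$, with a constant depending on $\kappa$.
\end{lemma}

\begin{proof}
As $P_t$ is uniformly bounded and $\kappa>1$, it suffices to pass from $\kappa$ to $2\kappa-1$ when
$\eta:=t/r^m\le1$, where $r:=\dist(E,F)$. Put $D:=\dist(\cdot,F)$,
$$
\chi:=\one_{\{D>r/2\}},\quad \zeta:=\one_{\{r/4<D<3r/4\}},\quad
\nu:=\lceil1/\eta\rceil,\quad h:=t/\nu,
$$
and $K:=\chi P_h-P_h\chi=\chi P_h(1-\chi)-(1-\chi)P_h\chi$. Telescoping gives
$$
\one_EP_t\one_F=\one_E(\chi P_t-P_t\chi)\one_F=\sum_{j=1}^\nu\one_EP_{(\nu-j)h}KP_{(j-1)h}\one_F .
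$$
The operator $K-\zeta K\zeta=(1-\zeta)K+\zeta K(1-\zeta)$ is a sum of four terms
$\pm\one_{E'}P_h\one_{F'}$ with $\dist(E',F')\ge r/4$. Its norm is therefore at most
$c(h/r^m)^\kappa\le c\eta^{2\kappa}$.
Also $\|\one_EP_s\zeta\|+\|\zeta P_s\one_F\|\le c\eta^\kappa$ for $0\le s\le t$.
So each summand has norm at most $c\eta^{2\kappa}$, and there are $\nu\le2/\eta$ of them.
\end{proof}

We write $\pr T\le r$ if $\one_ET\one_F=0$ whenever $\dist(E,F)>r$.
This property passes to adjoints and to norm limits, and $\pr(ST)\le\pr S+\pr T$.
Such an operator acts on all functions that are square integrable on balls.

If $g\in D(L)$ vanishes off $F$ and $\dist(E,F)>0$, then
$\one_ELg=-\lim_{t\to0}t^{-1}\one_EP_tg=0$ by (b). The same is true of $L^*$. Consequently
\begin{equation}\label{prL}
\pr(L^\alpha TL^\beta)\le\pr T\quad\hbox{whenever $L^\alpha TL^\beta$ is bounded.}
\end{equation}
The next lemma is a Schur test; it is proved in the appendix.

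\begin{lemma}\label{lem:trunc}
For each $\eps>0$ there is a linear map $T\mapsto T^{[\eps]}$ on the bounded operators such that
$\|T^{[\eps]}\|\le c\|T\|$, $\pr T^{[\eps]}\le6\eps$, and
$\|P_s-P_s^{[\eps]}\|\le c_N(s/\eps^m)^N$ for all $s,N>0$.
\end{lemma}

Sharp truncation destroys all smoothness. The following construction restores it.

\begin{proposition}\label{prop:approx}
For $r>0$ and $0<s\le r^m$ there is an operator $\tP_{s,r}$ with $\pr\tP_{s,r}\le r$ such that,
for all $\alpha,\beta$ and $N>0$,
\begin{equation}\label{approx}
\|L^\alpha(P_s-\tP_{s,r})L^\beta\|\le c_{\alpha,\beta,N}\,s^{-\alpha-\beta}(s/r^m)^N .
\end{equation}
The maps $s\mapsto L^\alpha\tP_{s,r}L^\beta$ are norm continuous.
\end{proposition}

\begin{proof}
Let $\tau_\nu:=2^{-\nu-1}s$ and $\eps_\nu:=c_*2^{-\nu/(2m)}r$, where $c_*$ is fixed by
$24\sum_{\nu\ge1}\eps_\nu=r$. Put $C_\nu:=P_{\tau_\nu}^{[\eps_\nu]}$.
By Lemma~\ref{lem:trunc} there is a constant $K\ge1$, independent of $N$, such that
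$$
\|C_\nu\|,\ \|P_{\tau_\nu}\|\le K,\qquad \|C_\nu-P_{\tau_\nu}\|\le c_N2^{-\nu N/2}(s/r^m)^N .
$$
Define
$$
Y_0:=I,\qquad Y_\nu:=C_\nu Y_{\nu-1}C_\nu,\qquad X_\nu:=P_{\tau_\nu}Y_\nu P_{\tau_\nu}.
$$
Then $X_0=P_s$ and $\|Y_\nu\|\le K^{2\nu}$. Since $\tau_{\nu-1}=2\tau_\nu$,
$$
X_\nu-X_{\nu-1}=P_{\tau_\nu}\big(C_\nu Y_{\nu-1}C_\nu-P_{\tau_\nu}Y_{\nu-1}P_{\tau_\nu}\big)P_{\tau_\nu}.
$$
The outer factors absorb the powers of $L$, so that
$$
\|L^\alpha(X_\nu-X_{\nu-1})L^\beta\|\le c\,\tau_\nu^{-\alpha-\beta}K^{2\nu}2^{-\nu N/2}(s/r^m)^N .
$$
For large $N$ these bounds are summable in $\nu$, locally uniformly in $s$.
Because $L^\alpha$ is closed, $\tP_{s,r}:=\lim X_\nu$ satisfies \eqref{approx} for large $N$,
hence for all $N$, and it has the stated continuity.
Finally, $\pr(C_\nu Y_\nu C_\nu)\le r$ and
$\|X_\nu-C_\nu Y_\nu C_\nu\|\le2K^{2\nu+1}\|C_\nu-P_{\tau_\nu}\|\to0$. Thus $\pr\tP_{s,r}\le r$.
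\end{proof}

Taking $r=\dist(E,F)/2$ when this exceeds $t$, and using \eqref{prL}, we obtain for every $N$
\begin{equation}\label{off}
\|\one_E(t^mL)^\alpha P_{t^m}\one_F\|\le c(1+\dist(E,F)/t)^{-N}.
\end{equation}

\subsection{Kernel estimates}

\begin{lemma}\label{lem:kernel}
Assume {\rm(c)} and let $J_0:=\lfloor d/2m\rfloor+1$.
If $\|(t^mL)^\alpha T(t^mL)^\beta\|\le A$ for $\alpha,\beta\le J_0$, then $T$ has a kernel with
$$
|T(x,y)|\le cA\,V(x,t)^{-1/2}V(y,t)^{-1/2}.
$$
If also $\pr T\le t$, then $\|T\|_{L^\infty\to L^\infty}\le cA$. Moreover, for all $\alpha$ and $N$,
\begin{equation}\label{kernel}
|(t^mL)^\alpha P_{t^m}(x,y)|\le cV(x,t)^{-1}(1+\rho(x,y)/t)^{-N}\quad\hbox{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Consider
\begin{equation}\label{resolvent}
G:=(I+t^mL)^{-J_0}=\frac1{(J_0-1)!}\int_0^\infty s^{J_0-1}e^{-s}P_{st^m}\,ds .
\end{equation}
By (c) and \eqref{doubling}, $|Gg(x)|+|G^*g(x)|\le cV(x,t)^{-1/2}\|g\|_2$ a.e.
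We have $T=GT'G$ with $\|T'\|\le cA$. So $V(\cdot,t)^{1/2}TV(\cdot,t)^{1/2}$ maps $L^1$ to
$L^\infty$ with norm at most $cA$, which is the kernel bound.
If $\pr T\le t$, the kernel vanishes a.e.\ where $\rho(x,y)>t$, and the $L^\infty$ bound follows.

For $\rho(x,y)\le t$, estimate \eqref{kernel} is the first assertion applied to $(t^mL)^\alpha P_{t^m}$.
On the set $2^lt<\rho(x,y)\le2^{l+1}t$, $l\ge0$, the kernel agrees with that of
$(t^mL)^\alpha(P_{t^m}-\tP_{t^m,2^lt})$. By \eqref{approx}, the first assertion applies to this operator with
$A=c_N2^{-lN}$ for any $N$.
\end{proof}

\subsection{Distributions}

For $\sigma\in\R$, let $L^2_\sigma$ be the space with norm
$\|g\|_{(\sigma)}:=\|(1+\rho(\cdot,x_0))^\sigma g\|_2$. The following is proved in the appendix.

\begin{lemma}\label{lem:weight}
If $\|\one_ET\one_F\|\le c_NA(1+\dist(E,F)/t)^{-N}$ for all $E,F,N$, then $T$ acts on $L^2_\sigma$
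with norm at most $cA(1+t)^{|\sigma|}$.
\end{lemma}

The test space $\cS$ consists of all $\phi\in\bigcap_\alpha D(L^{*\alpha})$ such that
$$
\cP_\sigma(\phi):=\max_{\alpha\le\sigma}\|L^{*\alpha}\phi\|_{(\sigma)}<\infty,\quad\sigma=0,1,2,\dots
$$
Under (c) the weighted $L^2$ norms may be replaced by weighted $L^\infty$ norms (see the appendix).
In the setting of \cite{DKKP} we therefore recover the test space used there.
We denote by $\cS'$ the space of continuous conjugate-linear functionals $\phi\mapsto\langle f,\phi\rangle$ on $\cS$,
with the weak-$*$ topology. Each $g\in L^2_{-\sigma}$ acts by $\int g\bar\phi\,d\mu$.

By \eqref{off} and Lemma~\ref{lem:weight},
$\cP_\sigma(P_t^*h)\le c(t+1/t)^{c_\sigma}\|h\|_{(\sigma)}$ for $h\in\bigcap_\sigma L^2_\sigma$.
So for $f\in\cS'$ the formula $\langle P_tf,h\rangle:=\langle f,P_t^*h\rangle$ defines a
{\em function} $P_tf$, and for some $\sigma$ and $N$ depending on $f$
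\begin{equation}\label{growth}
\|P_tf\|_{(-\sigma)}\le c(f)(t+1/t)^{N}.
\end{equation}
Clearly $P_{t+s}f=P_sP_tf$. The identity $P_t^*-P_s^*=-\int_s^tL^*P_\tau^*d\tau$ shows that
$t\mapsto P_tf$ is continuous from $(0,\infty)$ to $L^2_{-\sigma}$. It also shows that, for $\phi\in\cS$, the map
$t\mapsto P_t^*\phi$ is smooth from $[0,\infty)$ to $\cS$, with derivatives of polynomial growth.
In particular $P_tf\to f$ in $\cS'$ as $t\to0$.

\section{Hardy spaces via maximal operators}\label{sec:max}

From now on $0<p\le1$, $\theta:=p/2$ and $\gamma:=4d/p+1$.

\subsection{The maximal operators}

\begin{definition}
For $f\in\cS'$ and $q\in\{2,\infty\}$ let
$$
M_qf(x):=\sup_{t>0}\,[P_{t^m}f]_{q,B(x,t)},\qquad
M_q^{**}f(x):=\sup_{t>0,\,y\in M}\frac{[P_{t^m}f]_{q,B(y,t)}}{(1+\rho(x,y)/t)^\gamma},
$$
and $M^+f(x):=\sup_{t>0}|P_tf(x)|$.
The space $H^p$ is the set of all $f\in\cS'$ with $\|f\|_{H^p}:=\|M_2f\|_p<\infty$.
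\end{definition}

In $M^+f$ the supremum is taken over rational $t$. Then $|P_tf|\le M^+f$ a.e.\ for each $t>0$,
and we have the ordinary supremum whenever $P_tf(x)$ is continuous in $t$.
The functions $M_\infty f$ and $M_q^{**}f$ are lower semicontinuous. The function $M_2f$ is measurable,
because the averages defining it are left continuous in $t$.
Using \eqref{cover} for $R>t$ and \eqref{doubling} for $R\le t$, we get
\begin{equation}\label{ball}
[P_{t^m}f]_{q,B(x,R)}\le c\big((R/t)^\gamma+(t/R)^d\big)M_q^{**}f(x),\quad t,R>0 .
\end{equation}

\begin{proposition}\label{prop:max}
Let $f\in\cS'$. Then $M_qf\le M_q^{**}f\le c\cM_\theta(M_qf)$ for $q=2,\infty$, and so
$\|M_q^{**}f\|_p\sim\|M_qf\|_p$. If {\rm(c)} holds, then
$\|f\|_{H^p}\sim\|M_\infty f\|_p\sim\|M^+f\|_p$.
\end{proposition}

\begin{proof}
Cover $B(y,t)$ by a bounded number of balls $B'$ of radius $t/2$ centered in it.
For each $w\in B'$ we have $[P_{t^m}f]_{q,B'}\le cM_qf(w)$. Averaging over $w$ gives
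$$
[P_{t^m}f]_{q,B'}\le c[M_qf]_{\theta,B'}\le c(1+\rho(x,y)/t)^{d/\theta}\cM_\theta(M_qf)(x).
$$
This proves the first claim.

Assume (c). Clearly $M_2f\le M_\infty f$ and $M^+f\le M_\infty f$ a.e.
Write $t':=2^{-1/m}t$, so that $P_{t^m}f=P_{t'^m}P_{t'^m}f$. By \eqref{kernel} and \eqref{ball},
$$
[P_{t^m}f]_{\infty,B(x,t)}\le c\sum_{l\ge0}2^{l(d-N)}[P_{t'^m}f]_{2,B(x,2^lt)}\le cM_2^{**}f(x).
$$
Hence $\|M_\infty f\|_p\sim\|f\|_{H^p}$.

It remains to bound $M_\infty f$ when $M^+f\in L^p$. We use a device of Str\"omberg and Torchinsky \cite{ST},
with the finiteness argument of Rychkov \cite{Ry}. Fix $x$ with $\Lambda:=\cM_\theta(M^+f)(x)<\infty$, let $N\ge\gamma$, and put
$$
w_N(t):=\big\|(1+\rho(x,\cdot)/t)^{-N}P_{t^m}f\big\|_\infty .
$$
By \eqref{kernel}, and since $N\theta>2d$,
\begin{equation}\label{iter}
\begin{aligned}
w_N(t)&\le c\int_M\frac{|P_{t'^m}f(z)|\,d\mu(z)}{V(z,t)(1+\rho(x,z)/t)^{N}}\\
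&\le cw_N(t')^{1-\theta}\int_M\frac{M^+f(z)^\theta\,d\mu(z)}{V(x,t)(1+\rho(x,z)/t)^{N\theta-d}}
\le(c_N\Lambda)^\theta w_N(t')^{1-\theta}.
\end{aligned}
\end{equation}
By \eqref{growth} and \eqref{kernel}, there is $N=N(f)\ge\gamma$ such that
$|P_{s^m}f(y)|\le c(f)(s+1/s)^N(1+\rho(y,x_0))^N$. For this $N$ the numbers
$w_N(2^{-j/m}t)$ are finite and grow at most exponentially in $j$. Iterating \eqref{iter} gives
$$
w_N(t)\le(c_N\Lambda)^{1-(1-\theta)^j}w_N(2^{-j/m}t)^{(1-\theta)^j},
$$
and $j\to\infty$ yields $w_N(t)\le c_N\Lambda$.
Thus $M_\infty f\le c(f)\cM_\theta(M^+f)\in L^p$, and so $M^{**}_\infty f(x)<\infty$ for a.e.\ $x$.
At such points $\sup_tw_\gamma(t)<\infty$. Now \eqref{iter} with $N=\gamma$ gives
$M_\infty f(x)\le c\Lambda$ with $c$ independent of $f$.
\end{proof}

\subsection{Resolvents of elements of $H^p$}

Let $q=2$, or let $q=\infty$ if (c) holds. For $f\in H^p$ write $\cN f:=M_q^{**}f$, so that
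$\|\cN f\|_p\sim\|f\|_{H^p}$. Fix integers $J>\gamma/m$ and $\sigma_0>\max\{J,\gamma+d/2\}$, and define
$$
u_k:=\frac1{(J-1)!}\int_0^\infty s^{J-1}e^{-s}P_{s2^{-km}}f\,ds,\quad k\in\bZ .
$$
By \eqref{ball} at a point where $\cN f$ is finite, the integral converges absolutely in $L^2_{-\sigma_0}$.

\begin{lemma}\label{lem:u}
For $\phi\in\cS$ and $k\in\bZ$,
\begin{equation}\label{u-id}
\langle u_k,(I+2^{-km}L^*)^J\phi\rangle=\langle f,\phi\rangle .
\end{equation}
The function $g=u_k$ satisfies
\begin{equation}\label{u-loc}
[g]_{q,B(x,a2^{-k})}\le ca^\gamma\cN f(x),\quad x\in M,\ a\ge1.
\end{equation}
Every $g$ satisfying \eqref{u-loc} obeys, with $R:=\max\{1,2^{-k}\}$,
\begin{equation}\label{u-glob}
\|g\|_{(-\sigma_0)}\le c(2^kR)^\gamma V(x_0,R)^{1/2-1/p}\|f\|_{H^p}.
\end{equation}
In particular $|\langle f,\phi\rangle|\le c\|f\|_{H^p}\cP_{\sigma_0}(\phi)$, with $c$ depending also on $V(x_0,1)$.
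\end{lemma}

\begin{proof}
Let $h(s):=e^{-s}\langle f,P^*_{s2^{-km}}\phi\rangle$. The left side of \eqref{u-id} equals
$\frac{(-1)^J}{(J-1)!}\int_0^\infty s^{J-1}h^{(J)}(s)ds=h(0)$.
By \eqref{ball},
$$
[P_{s2^{-km}}f]_{q,B(x,a2^{-k})}\le c(a^\gamma s^{-\gamma/m}+s^{d/m})\cN f(x),
$$
and integration in $s$ gives \eqref{u-loc}.
Next choose $x\in B(x_0,R)$ with $\cN f(x)\le cV(x_0,R)^{-1/p}\|f\|_{H^p}$. Then \eqref{u-loc} gives
$$
\|\one_{B(x_0,2^lR)}g\|_2\le c2^{l(\gamma+d/2)}(2^kR)^\gamma V(x_0,R)^{1/2-1/p}\|f\|_{H^p},\quad l\ge0,
$$
and \eqref{u-glob} follows by summation. For the last claim take $k=0$.
\end{proof}

\section{Atomic Hardy spaces}\label{sec:atom}

The atoms are those of \cite{HLMMY,DL,DKKP}, scaled to the order $m$.

\begin{definition}\label{def:atom}
Let $1\le q\le\infty$, $q>p$, and let $n\ge1$ be an integer.
A $(q,n)$-atom for a ball $B$ of radius $r$ is a function $a=L^nb$, $b\in D(L^n)$, such that for $0\le\alpha\le n$
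$$
L^\alpha b=0\ \hbox{ a.e.\ off }B,\qquad\|L^\alpha b\|_q\le r^{m(n-\alpha)}|B|^{1/q-1/p}.
$$
If $|M|<\infty$, every $a\in L^2$ with $\|a\|_q\le|M|^{1/q-1/p}$ also counts as a $(q,n)$-atom, called exceptional.

The space $H^p_A(q,n)$ consists of all sums $f=\sum_j\lambda_ja_j$, convergent in $\cS'$, of
$(q,n)$-atoms with $\sum_j|\lambda_j|^p<\infty$. The quasi-norm of $f$ is the infimum of
$(\sum_j|\lambda_j|^p)^{1/p}$ over these representations.
\end{definition}

A $(q',n')$-atom is a $(q,n)$-atom whenever $q'\ge q$ and $n'\ge n$: replace $b$ by $L^{n'-n}b$.

\section{Equivalence of maximal and atomic Hardy spaces}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume \eqref{doubling}, {\rm(a)} and {\rm(b)}, and let $0<p\le1$.

{\rm(i)} If $n>\frac dm(\frac1p-\frac12)$, then $H^p=H^p_A(2,n)$ with equivalent quasi-norms.

{\rm(ii)} Assume {\rm(c)} in addition. Then $\|f\|_{H^p}\sim\|M^+f\|_p$ for all $f\in\cS'$. If
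$n>\frac dm(\frac1p-1)$, $1\le q\le\infty$ and $q>p$, then $H^p=H^p_A(q,n)$ with equivalent quasi-norms.
\end{theorem}

The claim about $M^+$ is part of Proposition~\ref{prop:max}. We prove the two embeddings in turn.

\subsection{The embedding $H^p\subset H^p_A$ when $|M|=\infty$}\label{sec:dec}

It suffices to treat $n>J$, with $q=2$ for (i) and $q=\infty$ for (ii).
Fix $f\in H^p$, $f\ne0$, and let $\cN f$ and $u_k$ be as in Lemma~\ref{lem:u}.

We first build an approximate identity of finite propagation. Taylor's formula on $D(L^n)$ and the
closedness of $L^n$ give, on all of $L^2$,
\begin{equation}\label{taylor}
I=\sum_{\alpha<n}\frac{(\tau L)^\alpha}{\alpha!}P_\tau+\frac{L^n}{(n-1)!}\int_0^\tau s^{n-1}P_s\,ds .
\end{equation}
For $k\in\bZ$ put $t_k:=2^{-k-3}$ and
$$
R_k:=\frac1{(n-1)!}\int_0^{t_k^m}s^{n-1}\tP_{s,t_k}\,ds,\qquad A_k:=I-L^nR_k .
$$

\begin{lemma}\label{lem:A}
We have $\pr R_k,\pr A_k\le t_k$. For all $\alpha,\beta$,
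$$
\|L^\alpha A_kL^\beta\|\le c2^{km(\alpha+\beta)},\qquad
\|L^\alpha(R_{k-1}-R_k)L^\beta\|\le c2^{km(\alpha+\beta-n)} .
$$
Moreover $\|R_kL^\beta\|\le c2^{km(\beta-n)}$ for $\beta<n$.
\end{lemma}

\begin{proof}
Write $R_k=R_k^0+Z_k$, where $R_k^0$ is defined with $P_s$ in place of $\tP_{s,t_k}$.
By \eqref{approx} with large $N$, $\|L^\alpha Z_kL^\beta\|\le ct_k^{m(n-\alpha-\beta)}$ for all $\alpha,\beta$.
The same bounds hold for $R^0_{k-1}-R^0_k$, which involves only times $s\sim t_k^m$.
By \eqref{taylor}, $A_k$ is the finite sum in \eqref{taylor} with $\tau=t_k^m$, minus $L^nZ_k$.
This gives the two displayed estimates. The last estimate follows from $\|P_sL^\beta\|\le cs^{-\beta}$,
and the propagation bounds follow from \eqref{prL}.
\end{proof}

Define
$$
\Theta_k:=(R_{k-1}-R_k)(I+2^{-km}L)^J,\qquad \psi_k:=L^n\Theta_k=(A_k-A_{k-1})(I+2^{-km}L)^J,
$$
and $v_k:=A_k(I+2^{-km}L)^Ju_k$.
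The operators $A_k(I+2^{-km}L)^J$ and $2^{km(n-\alpha)}L^\alpha\Theta_k$, $\alpha\le n$, have propagation
at most $2^{-k-2}$. They are bounded on $L^q$ uniformly in $k$, by Lemma~\ref{lem:A} and, when
$q=\infty$, Lemma~\ref{lem:kernel}. Hence
\begin{equation}\label{v-loc}
\hbox{\eqref{u-loc} holds for $g=v_k$, and for $g=\psi_k(\one_Eu_k)$ with any Borel set $E$.}
\end{equation}

\begin{lemma}\label{lem:repr}
We have $\psi_ku_k=v_k-v_{k-1}$. For every $k_1\in\bZ$,
\begin{equation}\label{repr}
f=v_{k_1-1}+\sum_{k\ge k_1}\psi_ku_k\ \hbox{ in }\cS',\qquad
\sum_{k\ge k_1}\int_M|u_k||\psi_k^*\phi|\,d\mu<\infty\ \hbox{ for }\phi\in\cS .
\end{equation}
If $|M|=\infty$, then $v_k\to0$ in $\cS'$ as $k\to-\infty$.
\end{lemma}

\begin{proof}
Let $h\in\bigcap_\sigma L^2_\sigma$. Then $A_k^*h\in\cS$ by Lemmas~\ref{lem:A} and \ref{lem:weight}.
By \eqref{u-id},
$$
\langle A_k(I+2^{-lm}L)^Ju_l,h\rangle=\langle u_l,(I+2^{-lm}L^*)^JA_k^*h\rangle=\langle f,A_k^*h\rangle
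$$
for every $l$. So $A_k(I+2^{-lm}L)^Ju_l=v_k$ for every $l$, which proves the first claim.
For $\phi\in\cS$ and $k\ge0$ we get
$$
\langle f-v_k,\phi\rangle=\langle f,\phi-A_k^*\phi\rangle
=\langle u_0,(I+L^*)^JR_k^*L^{*n}\phi\rangle=O(2^{-km(n-J)}),
$$
by the last estimate of Lemma~\ref{lem:A} and Lemma~\ref{lem:weight}. This gives the expansion of $f$.
Also, for $k\ge0$,
$\|\psi_k^*\phi\|_{(\sigma_0)}=\|\Theta_k^*L^{*n}\phi\|_{(\sigma_0)}=O(2^{-kmn})$,
while $\|u_k\|_{(-\sigma_0)}=O(2^{k\gamma})$ by \eqref{u-glob}. As $mn>\gamma$, the last series in \eqref{repr} converges.
The final claim follows from \eqref{v-loc} and \eqref{u-glob}, since $V(x_0,2^{-k})\to\infty$.
\end{proof}

The size of the atoms will come from the next estimate, which uses no orthogonality.

\begin{lemma}\label{lem:stop}
Let $B$ be a ball of radius $r$, let $\lambda>0$, and suppose $F:=\{\cN f\le\lambda\}\ne\emptyset$.
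Let $\delta$ be a $1$-Lipschitz function on $M$ with
$\delta\ge\max\{\frac12\dist(\cdot,F),\dist(\cdot,B)\}$, and put $\chi_k:=\one_{\{\delta\le2^{-k}\}}$.
If $2^{-k_0}\le3r$ and $K\ge k_0$, then
$$
\|\chi_Ku_K\|_q+\Big\|\sum_{k=k_0}^K\psi_k(\chi_ku_k)\Big\|_q\le c\lambda|B|^{1/q}.
$$
\end{lemma}

\begin{proof}
Put $g_k:=\psi_k(\chi_ku_k)$ and $h_l:=|u_l|+|v_{l-1}|+|v_l|+|g_l|+|g_{l+1}|$.
If $\delta(y)\le2^{-l}$, then $B(y,2^{-l-2})\subset B(x,2^{-l+2})$ for some $x\in F$.
Hence $[h_l]_{q,B(y,2^{-l-2})}\le c\lambda$, by \eqref{u-loc} and \eqref{v-loc}. By \eqref{cover},
\begin{equation}\label{hl}
\|\one_Eh_l\|_q\le c\lambda\,\big|\{\dist(\cdot,E)<2^{-l-2}\}\big|^{1/q}
\quad\hbox{for }E\subset\{\delta\le2^{-l}\}.
\end{equation}
For $l\ge k_0-1$ the set on the right lies in $\{\delta\le2^{-k_0+2}\}\subset14B$.
Thus $\|\chi_lh_l\|_q\le c\lambda|B|^{1/q}$ for these $l$, which bounds $\chi_Ku_K$.

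Since $\pr\psi_k\le2^{-k-2}$ and $\delta$ is $1$-Lipschitz,
$$
g_k=v_k-v_{k-1}\ \hbox{ on }\{\delta\le2^{-k-1}\},\qquad g_k=0\ \hbox{ on }\{\delta>2^{-k+1}\}.
$$
Let $G:=\sum_{k=k_0}^Kg_k$ and $D_l:=\{2^{-l-1}<\delta\le2^{-l}\}$.
On $\{\delta\le2^{-K-1}\}$ the sum telescopes to $v_K-v_{k_0-1}$.
On $D_l$, $k_0\le l\le K$, it equals $v_{l-1}-v_{k_0-1}+g_l+g_{l+1}$, the last term being absent if $l=K$.
On $D_{k_0-1}$ it equals $g_{k_0}$, and elsewhere it vanishes. Therefore
$$
|G|\le\chi_{k_0-1}h_{k_0-1}+\chi_Kh_K+\sum_{l=k_0}^K\one_{D_l}h_l .
$$
The first two terms were estimated above. The sets $D_l$ are disjoint, and the $2^{-l-2}$-neighborhood
of $D_l$ lies in $D_{l-1}\cup D_l\cup D_{l+1}$. By \eqref{hl}, the last sum has $L^q$ norm at most
$c\lambda|14B|^{1/q}$.
\end{proof}

We shall use the usual Whitney covering, recalled in the appendix.

\begin{lemma}\label{lem:whitney}
An open set $\Omega\ne M$ is the union of finitely or countably many balls $B_j=B(\xi_j,r_j)$, with
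$r_j=\frac12\dist(\xi_j,\Omega^c)$, such that the balls $\frac25B_j$ are disjoint.
\end{lemma}

For $i\in\bZ$ let $\Omega_i:=\{\cN f>2^i\}$ and $\delta_i:=\frac12\dist(\cdot,\Omega_i^c)$.
The sets $\Omega_i$ are open and have finite measure. Let $B_{ij}$, $j\ge1$, be the Whitney balls of $\Omega_i$ and
let $r_{ij}$ be their radii. Then
\begin{equation}\label{sum}
\sum_{i,j}2^{ip}|B_{ij}|\le c\sum_i2^{ip}|\Omega_i|\le c\|f\|_{H^p}^p .
\end{equation}
For each $y$, the sequence $\delta_i(y)$ is non-increasing. It tends to $0$ as $i\to\infty$, because $|\Omega_i|\to0$.
It tends to $\infty$ as $i\to-\infty$, because $f\ne0$ makes $\cN f$ bounded away from zero on every ball.
With the convention $\dist(\cdot,\emptyset)=\infty$, define
$$
\delta'_{ij}:=\max\{\delta_{i+1},\dist(\cdot,B_{ij})\},\qquad
\delta''_{ij}:=\min\Big\{\delta_i,\dist\Big(\cdot,\bigcup_{j'<j}B_{ij'}\Big)\Big\},
$$
and $E_{ijk}:=\{\delta'_{ij}\le2^{-k}<\delta''_{ij}\}$.

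For each $k$ these sets partition $M$. Indeed, for a given $y$ there is exactly one $i$ with
$\delta_{i+1}(y)\le2^{-k}<\delta_i(y)$. Then $y\in\Omega_i$, and $y\in E_{ijk}$ precisely for the least $j$ with
$\dist(y,B_{ij})\le2^{-k}$.
If $y\in E_{ijk}$, then $2\cdot2^{-k}<\dist(y,\Omega_i^c)\le2^{-k}+3r_{ij}$. So
\begin{equation}\label{empty}
E_{ijk}=\emptyset\quad\hbox{unless}\quad2^{-k}\le3r_{ij}.
\end{equation}

\begin{lemma}\label{lem:piece}
For every $k_1\in\bZ$ the series
$$
F_{ij}^{k_1}:=\sum_{k\ge k_1}\psi_k(\one_{E_{ijk}}u_k)
$$
converges weakly in $L^2$. Its sum is $\lambda_{ij}:=c2^i|B_{ij}|^{1/p}$ times a $(q,n)$-atom for $5B_{ij}$,
with $c$ independent of $f,i,j,k_1$.
\end{lemma}

\begin{proof}
Drop the indices $i,j$ from $B,r,\delta',\delta'',E$. Let $k_0$ be the least integer $k\ge k_1$ with
$2^{-k}\le3r$, and put $b_K:=\sum_{k=k_0}^K\Theta_k(\one_{E_k}u_k)$.
All $L^\alpha b_K$, $\alpha\le n$, vanish at distance greater than $\frac542^{-k_0}$ from $B$, hence off $5B$. We have
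$$
\one_{E_k}=\one_{\{\delta'\le2^{-k}\}}-\one_{\{\max(\delta',\delta'')\le2^{-k}\}},
$$
and Lemma~\ref{lem:stop} applies with $\lambda=2^{i+1}$ to both $\delta'$ and $\max(\delta',\delta'')$.
It gives $\|L^nb_K\|_q\le c2^i|B|^{1/q}$. For $\alpha<n$ it gives
$$
\sum_{k\ge k_0}\|L^\alpha\Theta_k(\one_{E_k}u_k)\|_q\le c2^i|B|^{1/q}\sum_{k\ge k_0}2^{-km(n-\alpha)}
\le c2^ir^{m(n-\alpha)}|B|^{1/q}.
$$
So $b_K$ converges in $L^2$ to some $b$, and $L^nb_K$ is bounded in $L^2$. Testing against $D(L^{*n})$ shows that
$b\in D(L^n)$ and that $L^nb_K\to L^nb$ weakly. The supports and the bounds pass to the limit.
\end{proof}

The absolute convergence in \eqref{repr} allows us to insert the partitions and to change the order of summation:
\begin{equation}\label{dec}
\langle f,\phi\rangle=\langle v_{k_1-1},\phi\rangle+\sum_{i,j}\langle F_{ij}^{k_1},\phi\rangle,\quad\phi\in\cS.
\end{equation}
Let $k_1\to-\infty$. The first term tends to $0$. By \eqref{empty}, each $F_{ij}^{k_1}$ is eventually constant,
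equal to $\lambda_{ij}a_{ij}$, say. Atoms are bounded in $H^p$ by Lemma~\ref{lem:atom} below, whose proof is independent of this subsection.
So Lemma~\ref{lem:u} gives $|\langle F_{ij}^{k_1},\phi\rangle|\le c\lambda_{ij}\cP_{\sigma_0}(\phi)$, and
$\sum\lambda_{ij}<\infty$ by \eqref{sum}. By dominated convergence,
$$
f=\sum_{i,j}\lambda_{ij}a_{ij}\ \hbox{ unconditionally in }\cS',\qquad\sum_{i,j}\lambda_{ij}^p\le c\|f\|_{H^p}^p .
$$
This is the required decomposition. \qed

\subsection{The embedding $H^p\subset H^p_A$ when $|M|<\infty$}

Now we fix $k_1$ with $2^{-k_1}>\diam M$ and take no limit. By \eqref{v-loc},
$$
\|v_{k_1-1}\|_q\le c|M|^{1/q}\inf\cN f\le c|M|^{1/q-1/p}\|f\|_{H^p},
$$
so $v_{k_1-1}$ is $c\|f\|_{H^p}$ times an exceptional atom.
There is a largest $i_0$ with $\Omega_{i_0}=M$, and only the levels $i\ge i_0$ are used.
For $i>i_0$ nothing changes. For $i=i_0$ we take the single ball $B(x_0,2^{-k_1})=M$ and the sets
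$E_{i_01k}:=\{\delta_{i_0+1}\le2^{-k}\}$, $k\ge k_1$. The sets $E_{ijk}$ again partition $M$.
Lemma~\ref{lem:piece} holds for the new term, by Lemma~\ref{lem:stop} with $\delta=\delta_{i_0+1}$ and $k_0=k_1$.
Estimate \eqref{sum} remains true, so \eqref{dec} is the required decomposition. \qed

\begin{remark}\rm
The spaces in \cite{SY2,BDL} are defined through series converging in $L^2$.
Under (c), our series converges in $L^2$ whenever $f\in H^p\cap L^2$.
Indeed, \eqref{kernel} gives $M_\infty f\le c\cM_1f$, so $\|\cN f\|_2\le c\|f\|_2$. For $h\ge0$,
$$
\int_Mh\sum_{i,j}|\lambda_{ij}a_{ij}|\,d\mu\le c\sum_{i,j}2^i\int_{\frac25B_{ij}}\cM_1h\,d\mu
\le c\int_M\cN f\,\cM_1h\,d\mu\le c\|f\|_2\|h\|_2 .
$$
Thus $\sum|\lambda_{ij}a_{ij}|\in L^2$.
\end{remark}

\subsection{The embedding $H^p_A\subset H^p$}

\begin{lemma}\label{lem:atom}
With $q$ and $n$ as in either part of Theorem~\ref{thm:main}, every $(q,n)$-atom satisfies $\|a\|_{H^p}\le c$.
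\end{lemma}

\begin{proof}
Let $a=L^nb$ be an atom for $B=B(z,r)$. We estimate $M_2a$ in case (i) and $M^+a$ in case (ii).
By \eqref{off}, $M_2a\le c\cM_2a$. In case (ii), \eqref{kernel} gives $M^+a\le c\cM_qa$.
So the integral of the $p$-th power over $4B$ is bounded, by \eqref{kolm}. The same argument, on $M$, handles exceptional atoms.

Let $R:=\rho(x,z)\ge4r$. In case (i) we have, for $\alpha=0,1$,
\begin{equation}\label{far}
[(t^mL)^\alpha P_{t^m}a]_{2,B(x,t)}\le c\min\{t/R,R/t\}^{mn}R^{-mn}V(z,R)^{-1/2}\|b\|_2 .
\end{equation}
To see this, write the function as $t^{-mn}(t^mL)^{n+\alpha}P_{t^m}b$. For $t\le R/2$, use \eqref{off} with
$\dist(B(x,t),B)\ge R/4$ and $V(z,R)\le c(R/t)^dV(x,t)$. For $t>R/2$, use (a) and $V(z,R)\le cV(x,t)$.
In case (ii), \eqref{kernel} gives in the same way $M^+a(x)\le cR^{-mn}V(z,R)^{-1}\|b\|_1$.

Put $s=2$ in case (i) and $s=1$ in case (ii). Since $\|b\|_s\le r^{mn}|B|^{1/s-1/p}$, the integral of the $p$-th power
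of the maximal function over $2^{l+1}B\setminus2^lB$, $l\ge2$, is at most
$$
c2^{-lmnp}\big(|2^lB|/|B|\big)^{1-p/s}\le c2^{-lp(mn-d(1/p-1/s))} .
$$
These bounds are summable by the hypothesis on $n$.
\end{proof}

Let $f=\sum_j\lambda_ja_j$ in $\cS'$. Then $P_tf=\sum_j\lambda_jP_ta_j$ weakly in $L^2$ of every ball.
Hence $M_2f\le\sum_j|\lambda_j|M_2a_j$ and $\|f\|_{H^p}^p\le c\sum_j|\lambda_j|^p$.
Theorem~\ref{thm:main} is proved. \qed

\subsection{Sharpness}

All the examples are on $\R^d$ with Lebesgue measure.

\smallskip
{\em 1. The theorem fails for $\kappa=1$.}
Let $d=m=1$ and $L=(-\Delta)^{1/2}$. The Poisson semigroup satisfies (a), (c), and \eqref{local} with $\kappa=1$.
If $b$ and $Lb$ have bounded support, then $\hat b(\xi)$ and $|\xi|\hat b(\xi)$ both extend to entire functions, which forces $b=0$.
So the only atom is $0$. On the other hand, if $\hat f\in C_0^\infty(1,2)$, then
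$|P_tf(x)|\le c_Ne^{-t/2}(1+|x|)^{-N}$. Hence $M_2f$ and $M^+f$ lie in every $L^p$.

\smallskip
{\em 2. Analyticity cannot be omitted.}
For $L=-\Delta+\sqrt{-1}\,I$ we have $\|P_t\|\le1$, and (b), (c) hold with $m=2$.
Let $b\in C_0^\infty$ with $\int b\ne0$. Then $a=L^nb$ is a multiple of an atom, and $\int a\ne0$.
Since $|P_ta|=|e^{t\Delta}a|$, both $M_2a(x)$ and $M^+a(x)$ exceed $c|x|^{-d}$ for large $x$. Neither is in $L^p$.

\smallskip
{\em 3. Both ranges of $n$ are exact.}
For (ii), take $L=-\Delta$ and the same $b$. Choosing $t$ to be a large multiple of $|x|^2$ gives
$M^+(L^nb)(x)\ge c|x|^{-d-2n}$ for large $x$. This is in $L^p$ only if $n>\frac d2(\frac1p-1)$.

For (i), take disjoint sets $E_l\subset B(0,1)$, $l\ge1$, of positive measure. Let $L$ be multiplication by
$\sum_l2^{-lm}\one_{E_l}$, so that (a) and (b) hold. Let $b:=\sum_ll^{-1}|E_l|^{-1/2}\one_{E_l}$.
Then $a=L^nb$ is a multiple of a $(2,n)$-atom. Taking $t=2^l$, we find
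$M_2a(x)\ge cl^{-1}2^{-l(mn+d/2)}$ for $2^{l-2}\le|x|<2^{l-1}$.
So $M_2a\notin L^p$ if $n\le\frac dm(\frac1p-\frac12)$.

\smallskip
{\em 4. Without {\rm(c)}, the averages in $M_2$ are needed.}
For $L=I$ we have $M^+f=|f|$. But $\|f\|_{H^p}\ge c\|f\|_2$ for $f$ supported in the unit ball, and $\|f\|_p$ does not control this.

\section{Characterization via square functions}\label{sec:square}

In this section $|M|=\infty$, and we add to (a), (b) the quadratic estimates
\begin{equation}\label{quad}
\int_0^\infty\big(\|tLP_tg\|_2^2+\|tL^*P_t^*g\|_2^2\big)\frac{dt}t\le C\|g\|_2^2 .
\end{equation}
They hold if $L$ is non-negative and self-adjoint, or has a bounded $H^\infty$-calculus \cite{Mc}. Let
$$
Sf(x):=\Big(\int_0^\infty[t^mLP_{t^m}f]_{2,B(x,t)}^2\frac{dt}t\Big)^{1/2}.
$$

\begin{theorem}\label{thm:square}
Let $0<p\le1$. Then $\|Sf\|_p\sim\|f\|_{H^p}$ for all $f$ in the $L^2$-closure of the range of $L$.
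\end{theorem}

\begin{proof}
Fix $n$ as in Theorem~\ref{thm:main}(i). By \eqref{quad}, $S$ is bounded on $L^2$.
Together with \eqref{far} for $\alpha=1$, this gives $\|Sa\|_p\le c$ for $(2,n)$-atoms, as in Lemma~\ref{lem:atom}.
An atomic decomposition of $f$ then gives $Sf\le\sum|\lambda_j|Sa_j$, and so $\|Sf\|_p\le c\|f\|_{H^p}$.

Conversely, let $Sf\in L^p$ and $F(\cdot,t):=t^mLP_{t^m}f$. Write $\|\cdot\|_*$ for the norm of $L^2(d\mu\,dt/t)$.
By \eqref{quad} and duality, the weak integral
$$
\pi G:=\int_0^\infty(t^mL)^nP_{t^m}G(\cdot,t)\frac{dt}t
$$
satisfies $\|\pi G\|_2\le c\|G\|_*$. Since $f$ is in the closure of the range of $L$, we have $(\tau L)^\alpha P_\tau f\to0$
as $\tau\to\infty$. So \eqref{taylor}, with $n+1$ in place of $n$, shows that $\pi F$ is a fixed positive multiple of $f$.

We split $F$ by the tent space argument of \cite{CMS,Russ}. Let $O_i:=\{Sf>2^i\}$ and
$\Omega_i:=\{\cM_1\one_{O_i}>\eta\}$, and define $\delta_i$, $B_{ij}$, $r_{ij}$ from these sets as in \S\ref{sec:dec}.
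Then $\sum2^{ip}|B_{ij}|\le c\|Sf\|_p^p$. If the constant $\eta>0$ is small enough, then $\delta_i(y)\le t$ implies
$|B(y,t)\setminus O_i|\ge\frac12V(y,t)$. The sets
$$
T_{ij}:=\Big\{(y,t):\ y\in B_{ij}\setminus\bigcup_{j'<j}B_{ij'},\ \ \delta_{i+1}(y)\le t<\delta_i(y)\Big\}
\subset B_{ij}\times(0,2r_{ij})
$$
are disjoint. By Fubini's theorem,
$$
\|\one_{T_{ij}}F\|_*^2\le c\int_{3B_{ij}\setminus O_{i+1}}(Sf)^2d\mu\le c4^i|B_{ij}| .
$$
Outside their union, $\delta_i(y)\le t$ for all $i$. There the same argument, with the set $\{Sf=0\}$, shows that $F=0$ a.e.
Hence $\pi F=\sum_{i,j}\pi(\one_{T_{ij}}F)$ in $L^2$.

Fix $i,j$, and put $G:=\one_{T_{ij}}F$ and $r:=2r_{ij}$. Let $Q_{t,0}:=\tP_{t^m,r}$ and
$Q_{t,l}:=\tP_{t^m,2^lr}-\tP_{t^m,2^{l-1}r}$ for $l\ge1$, and set
$$
b_l:=\int_0^rt^{mn}Q_{t,l}G(\cdot,t)\frac{dt}t .
$$
Then $b_l$ vanishes off $2^{l+2}B_{ij}$. By \eqref{approx} and the Cauchy--Schwarz inequality,
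$$
\|L^\alpha b_l\|_2\le c_N2^{-lN}r^{m(n-\alpha)}\|G\|_*,\quad\alpha\le n,
$$
for all $N$, except possibly when $l=0$ and $\alpha=n$.
Testing against $D(L^{*n})$ shows that $\sum_lb_l\in D(L^n)$ and $L^n\sum_lb_l=\pi G$.
Hence $b_0\in D(L^n)$ and $L^nb_0=\pi G-\sum_{l\ge1}L^nb_l$, which settles that case too.
Taking $N$ large, we see that $L^nb_l$ is $c2^{-l}2^i|B_{ij}|^{1/p}$ times a $(2,n)$-atom.
By Lemma~\ref{lem:atom} and summation, $\|f\|_{H^p}^p\le c\sum2^{ip}|B_{ij}|\le c\|Sf\|_p^p$.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:trunc}}

Let $\{z_i\}$ be a maximal $\eps$-separated set, and let $\{Q_i\}$ be a Borel partition of $M$ with
$Q_i\subset B(z_i,\eps)$. Put
$$
T^{[\eps]}:=\sum_{\rho(z_i,z_j)\le4\eps}\one_{Q_i}T\one_{Q_j}.
$$
Then $\pr T^{[\eps]}\le6\eps$. Each row and each column has a bounded number of blocks, so $\|T^{[\eps]}\|\le c\|T\|$.
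If $\rho(z_i,z_j)>4\eps$, then $\dist(Q_i,Q_j)\ge\rho(z_i,z_j)/2$.
At most $c2^{ld}$ of the points $z_j$ lie within $2^l\eps$ of a given one.
For $Nm>d$, Schur's test and Lemma~\ref{lem:improve} give
$$
\|P_s-P_s^{[\eps]}\|\le c\sum_{l\ge2}2^{ld}\big(s/(2^l\eps)^m\big)^N\le c(s/\eps^m)^N .
$$
Smaller $N$ follow, because the left side is bounded. \qed

\subsection{Proof of Lemma~\ref{lem:weight}}

Let $R:=\max\{1,t\}$, $w:=(1+\rho(\cdot,x_0)/R)^\sigma$, and $U_i:=\{iR\le\rho(\cdot,x_0)<(i+1)R\}$ for $i\ge0$.
Then $\|\one_{U_i}wTw^{-1}\one_{U_j}\|\le cA(1+|i-j|)^{|\sigma|-N}$, so $\|wTw^{-1}\|\le cA$ by Schur's test.
Replacing $R$ by $1$ in the weight costs a factor $R^{|\sigma|}$. \qed

\subsection{The test space under condition (c)}

Volumes grow at most polynomially, so weighted $L^\infty$ norms control weighted $L^2$ norms.
Conversely, \eqref{kernel} and the Cauchy--Schwarz inequality give, for $\sigma\ge0$,
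$$
|P_s^*g(x)|\le cV(x_0,1)^{-1/2}(1+s^{-1/m})^{d/2}(1+s^{1/m})^\sigma(1+\rho(x,x_0))^{d/2-\sigma}\|g\|_{(\sigma)} .
$$
Insert this in the adjoint of \eqref{resolvent}, with $t=1$ and $g=(I+L^*)^{J_0}L^{*\alpha}\phi$.
It follows that every weighted $L^\infty$ norm of $L^{*\alpha}\phi$ is controlled by one of the seminorms $\cP_\sigma(\phi)$. \qed

\subsection{Proof of Lemma~\ref{lem:whitney}}

Let $D:=\dist(\cdot,\Omega^c)$. Take a maximal disjoint family of balls $B(\xi_j,D(\xi_j)/5)$ with $\xi_j\in\Omega$.
It is at most countable, since $M$ is separable. If $x\in\Omega$, then $B(x,D(x)/5)$ meets one of these balls. Hence
$5\rho(x,\xi_j)<D(x)+D(\xi_j)\le2D(\xi_j)+\rho(x,\xi_j)$, that is, $x\in B(\xi_j,D(\xi_j)/2)$. \qed

\begin{thebibliography}{99}

\bibitem{AE} P. Auscher, M. Egert,
Boundary value problems and Hardy spaces for elliptic systems with block structure, arXiv:2012.02448.

\bibitem{Barlow} M. T. Barlow, Diffusions on fractals, in: Lecture Notes in Math. 1690, Springer, 1998, 1--121.

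\bibitem{BDL} T. A. Bui, X. T. Duong, F. K. Ly,
Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications,
J. Funct. Anal. 278 (2020); arXiv:1804.01347.

\bibitem{Cal} A. P. Calder\'on, An atomic decomposition of distributions in parabolic $H^p$ spaces,
Adv. Math. 25 (1977), 216--225.

\bibitem{CMY} J. Cao, S. Mayboroda, D. Yang,
Maximal function characterizations of Hardy spaces associated to homogeneous higher order elliptic operators,
arXiv:1504.05636.

\bibitem{Chen} L. Chen,
Hardy spaces on metric measure spaces with generalized sub-Gaussian heat kernel estimates, arXiv:1603.05379.

\bibitem{CMS} R. R. Coifman, Y. Meyer, E. M. Stein,
Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis, P. Petrushev,
Hardy spaces associated with non-negative self-adjoint operators, Studia Math. 239 (2017); arXiv:1409.0424.

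\bibitem{DL} X. T. Duong, J. Li,
Hardy spaces associated to operators satisfying Davies--Gaffney estimates and bounded holomorphic functional calculus,
J. Funct. Anal. 264 (2013), 1409--1437.

\bibitem{DLSY} X. T. Duong, J. Li, L. Song, L. Yan,
Frame decomposition and radial maximal semigroup characterization of Hardy spaces associated to operators,
arXiv:1903.01705.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea, L. Yan,
Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates,
Mem. Amer. Math. Soc. 214 (2011), no. 1007.

\bibitem{HM} S. Hofmann, S. Mayboroda,
Hardy and BMO spaces associated to divergence form elliptic operators, Math. Ann. 344 (2009), 37--116.

\bibitem{KU} P. C. Kunstmann, M. Uhl,
Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces, J. Operator Theory 73 (2015), 27--69.

\bibitem{Mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus,
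Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{RST} L. G. Rogers, R. S. Strichartz, A. Teplyaev,
Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f.\ fractals,
Trans. Amer. Math. Soc. 361 (2009); arXiv:0909.0738.

\bibitem{Russ} E. Russ, The atomic decomposition for tent spaces on spaces of homogeneous type,
Proc. Centre Math. Appl. Austral. Nat. Univ. 42 (2007), 125--135.

\bibitem{Ry} V. S. Rychkov, On a theorem of Bui, Paluszy\'nski, and Taibleson,
Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{SY1} L. Song, L. Yan,
A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates,
Adv. Math. 287 (2016), 463--484.

\bibitem{SY2} L. Song, L. Yan,
Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type,
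J. Evol. Equ. 18 (2018); arXiv:1605.07701.

\bibitem{ST} J.-O. Str\"omberg, A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
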